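# The Bejenaru–Herr–Tataru convolution estimate from one Cauchy–Schwarz inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bejenaru, Herr and Tataru proved that the convolution of $L^2$ densities on two $C^{1,\beta}$ surfaces in $\mathbb R^3$ restricts to an $L^2$ function on a third, transversal surface. We give a one-page proof. It combines one application of Cauchy–Schwarz with the observation that $(x,y,z)\mapsto(z-y,z-x)$ is locally bi-Lipschitz on the product of the three surfaces. Computing the Jacobian of this map then gives the optimal constant, and an extension to $C^1$ submanifolds in every dimension.

## 1. Introduction

Let $\Sigma_1,\Sigma_2,\Sigma_3\subset\mathbb R^3$ be nonempty embedded $C^1$ surfaces, with surface measures $\mu_i$ and unit normals $\mathfrak n_i$. Write
$$\Sigma=\Sigma_1\times\Sigma_2\times\Sigma_3,\qquad N(\sigma)=\big(\mathfrak n_1(\sigma_1),\mathfrak n_2(\sigma_2),\mathfrak n_3(\sigma_3)\big),$$
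and let $f*g$ denote the convolution of the measures $f\mu_1$ and $g\mu_2$. Consider the conditions
$$|\mathfrak n_i(s)\cdot(s-s')|\le b\,|s-s'|^{1+\beta}\qquad(s,s'\in\Sigma_i,\ i=1,2,3),\tag{H}$$
$$|\det N(\sigma)|\ge\theta>0\qquad(\sigma\in\Sigma).\tag{T}$$

**Theorem 1.** *Suppose that (H) and (T) hold with $0<\beta\le1$, $b=1$, $\theta=\frac12$, and that $\operatorname{diam}\Sigma_i\le1$. Then for all $f\in L^2(\Sigma_1)$ and $g\in L^2(\Sigma_2)$, the restriction of $f*g$ to $\Sigma_3$ is a well-defined element of $L^2(\Sigma_3)$, and*
$$\|f*g\|_{L^2(\Sigma_3)}\le C\,\|f\|_{L^2(\Sigma_1)}\|g\|_{L^2(\Sigma_2)},\tag{1}$$
*where $C$ depends only on $\beta$.*

The restriction is understood as in [BHT]. For continuous, compactly supported $f$ and $g$, the convolution is continuous and is restricted pointwise. The general case is defined by density.

Theorem 1 contains the main theorem of Bejenaru, Herr and Tataru [BHT, Theorem 1.2], because (H) and (T) follow directly from parts (ii) and (iii) of their Assumption 1.1. That assumption also includes an orientation, a Hölder bound on the normals, and an extension of $\Sigma_i$ to a larger level surface $\Sigma_i^*$ in a convex set. We use none of these.

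### Previous proofs

For the coordinate planes, (1) is the Loomis–Whitney inequality [LW]. Bennett, Carbery and Wright [BCW] proved it locally for $C^3$ surfaces. The proof in [BHT] is an induction on scales, a method carried to higher dimensions in [BB] and [BH]. A factorisation approach to the local nonlinear Loomis–Whitney inequality appears in [CHV].

The simplest earlier proofs that I know are the following two. Both avoid induction on scales.

* **Koch and Steinerberger** [KSt] write $f*g$ as a fibre integral by the coarea formula and apply Cauchy–Schwarz in the fibres. They compute the case of planes using identities for dual bases, pass to polyhedral surfaces by decomposition, and finish by polyhedral approximation. Their theorem is stated for Lipschitz graphs in $\mathbb R^n$, with constant $\theta^{-3/2}$. They ask whether $C\theta^{-1/2}$ is possible.
* **Kinoshita and Schippa** [KSc, §4.1] thicken the three surfaces and bound the volume of a triple intersection by comparison with tangent planes. They cover the third surface by $\varepsilon$-balls, apply Cauchy–Schwarz on each ball and again in the sum over balls, prove an overlap bound, and finally remove the thickening. They obtain $C\theta^{-1/2}$, with $C$ independent of $\beta$ and $b$, for $C^{1,\beta}$ graphs in $\mathbb R^3$ over convex domains.

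Both results concern graphs, so deducing Theorem 1 from either also requires a reduction to graphs.

### What is new

The main contribution is the proof in Section 2. We mollify the convolution and leave the surfaces unchanged. One application of Cauchy–Schwarz then reduces (1) to a property of the single linear map
$$\Psi(x,y,z)=(z-y,\;z-x).$$
That property follows from (H) and (T) by Cramer's rule and the triangle inequality. The estimate needs no fibre formula, Jacobian computation, planar model case, graph representation, approximation or thickening of the surfaces, or almost orthogonality.

The same reduction gives the optimal constant. Let $\Sigma_i\subset\mathbb R^n$ be nonempty embedded $C^1$ submanifolds whose codimensions $m_i\ge1$ add up to $n$. Put $N=(N_1|N_2|N_3)$, where the columns of $N_i$ form an orthonormal basis of the normal space of $\Sigma_i$ at $\sigma_i$. Define
$$M=\sup_{p,q\in\mathbb R^n}\#\big(\Sigma_3\cap(p+\Sigma_2)\cap(q+\Sigma_1)\big).$$

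**Theorem 2.** *If (T) holds and $M<\infty$, then (1) holds with $C=\sqrt{M/\theta}$. Already for $n=3$, this constant is optimal for every integer $M\geq1$ and every $\theta\in(0,1]$.*

Section 3 proves this and deduces the three corollaries of [BHT]. It also gives the theorem of Kinoshita and Schippa with $C=1$ and no Hölder condition. For $C^1$ graphs in every dimension, it answers the question of Koch and Steinerberger with $C=1$. Section 3 is not needed for Theorem 1.

**Credit.** Separating $f$ from $g$ by Cauchy–Schwarz is the classical proof of the flat inequality, and it is used for curved surfaces in [KSt] and [KSc]. Triple intersections and common chords appear in [KSc]. The change of variables to differences, with its Jacobian and a mean value argument for injectivity, is used by Bennett and Iliopoulou [BI] to prove a Fourier extension identity.

## 2. Proof of Theorem 1

Let $\mu=\mu_1\times\mu_2\times\mu_3$. This is the surface (Hausdorff) measure of $\Sigma$, since a product parametrisation has a block diagonal Gram matrix. We write $|E|$ for Lebesgue measure.

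Condition (T) implies $T_x\Sigma_1+T_y\Sigma_2=\mathbb R^n$ for all $x\in\Sigma_1$ and $y\in\Sigma_2$. This gives the standard fact, used in the definition of the restriction, that $f*g$ is continuous when $f\in C_c(\Sigma_1)$ and $g\in C_c(\Sigma_2)$. Indeed, by the inverse function theorem, $\Sigma_1\times\Sigma_2$ has local $C^1$ coordinates $(w,t)$ with $w=x+y$. A partition of unity then writes $f*g$ as a finite sum of functions $w\mapsto\int h(w,t)\,dt$ with $h\in C_c$.

Theorem 1 is the combination of the next two lemmas. The first holds in any dimension $n$.

**Lemma A.** *Assume (T), and suppose that*
$$\mu\big(\Sigma\cap\Psi^{-1}(E)\big)\le A\,|E|\qquad\text{for all Borel sets }E\subset\mathbb R^{2n}.\tag{2}$$
*Then (1) holds with $C=\sqrt A$.*

*Proof.* Let $f\in C_c(\Sigma_1)$ and $g\in C_c(\Sigma_2)$. Let $\rho\in C_c(\mathbb R^n)$ be nonnegative with $\int\rho=1$. The nonnegative functions
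$$F=\rho*(|f|^2\mu_1),\qquad G=\rho*(|g|^2\mu_2)$$
on $\mathbb R^n$ have integrals $\|f\|_2^2$ and $\|g\|_2^2$. For fixed $z$, Cauchy–Schwarz with respect to the measure $\rho(z-x-y)\,d\mu_1(x)\,d\mu_2(y)$ gives
$$
\begin{aligned}
|\rho*(f*g)(z)|^2&=\Big|\iint f(x)g(y)\,\rho(z-x-y)\,d\mu_1(x)\,d\mu_2(y)\Big|^2\\
&\le\int F(z-y)\,d\mu_2(y)\int G(z-x)\,d\mu_1(x).
\end{aligned}
$$
Integrate over $z\in\Sigma_3$. By (2), the image of $\mu$ under $\Psi$ is at most $A$ times Lebesgue measure. Therefore
$$
\begin{aligned}
\|\rho*(f*g)\|_{L^2(\Sigma_3)}^2&\le\int_\Sigma F(z-y)\,G(z-x)\,d\mu(x,y,z)\\
&\le A\iint F(p)\,G(q)\,dp\,dq=A\,\|f\|_2^2\,\|g\|_2^2 .
\end{aligned}
$$
Let $\rho$ run through an approximate identity. Since $f*g$ is continuous, $\rho*(f*g)\to f*g$ everywhere, and Fatou's lemma gives (1). The bounded bilinear map $(f,g)\mapsto(f*g)|_{\Sigma_3}$ then extends uniquely to $L^2(\Sigma_1)\times L^2(\Sigma_2)$, with the same bound. ∎

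**Lemma B.** *Under the hypotheses of Theorem 1, (2) holds with $A$ depending only on $\beta$.*

*Proof.* For unit vectors $\nu_1,\nu_2,\nu_3$ and $u\in\mathbb R^3$, Cramer's rule reads $\det(\nu_1,\nu_2,\nu_3)\,u=\sum_i(\nu_i\cdot u)\,\nu_{i+1}\times\nu_{i+2}$, with indices modulo 3. Hence
$$|\det(\nu_1,\nu_2,\nu_3)|\,|u|\le\sum_{i=1}^3|\nu_i\cdot u|.\tag{3}$$

Let $\sigma$ and $\sigma+v$ lie in $\Sigma$, where $v=(v_1,v_2,v_3)$. Note that $|v-(v_3,v_3,v_3)|=|\Psi v|$. By (H), for each $i$,
$$|\mathfrak n_i(\sigma_i)\cdot v_3|\le|\mathfrak n_i(\sigma_i)\cdot v_i|+|v_3-v_i|\le|v|^{1+\beta}+|\Psi v|.$$
By (3) and (T) we get $|v_3|\le6\big(|v|^{1+\beta}+|\Psi v|\big)$, and so
$$|v|\le\sqrt3\,|v_3|+|\Psi v|\le12\,|v|^{1+\beta}+12\,|\Psi v|.$$
If $|v|\le r:=24^{-1/\beta}$, the first term on the right is at most $|v|/2$, which gives
$$|v|\le24\,|\Psi v|.$$

Thus, for any cube $Q\subset\mathbb R^9$ of diameter at most $r$, the restriction of $\Psi$ to $\Sigma\cap Q$ has a $24$-Lipschitz inverse. A $24$-Lipschitz map increases six-dimensional Hausdorff measure by a factor of at most $24^6$. Hence
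$$\mu\big(\Sigma\cap Q\cap\Psi^{-1}(E)\big)\le24^6\,|E|.$$
Finally, $\Sigma$ lies in a cube of side $1$, which is a union of $\lceil3/r\rceil^9$ such cubes $Q$. So (2) holds with $A=24^6\lceil3/r\rceil^9$. ∎

This completes the proof of Theorem 1.

## 3. The optimal constant

### Proof of Theorem 2

The manifold $\Sigma\subset\mathbb R^{3n}$ has dimension $2n$. The points of $\Sigma$ that $\Psi$ maps to $(p,q)$ are the triples $(z-q,z-p,z)$ with $z\in\Sigma_3\cap(p+\Sigma_2)\cap(q+\Sigma_1)$. So $\Psi|_\Sigma$ is at most $M$-to-one.

We claim that its Jacobian $J(\sigma)$ equals $|\det N(\sigma)|$. Consider the linear map
$$L:\mathbb R^{3n}\to\mathbb R^{2n}\times\mathbb R^n,\qquad Lv=\big(\Psi v;\ (N_1^{\top}v_1,N_2^{\top}v_2,N_3^{\top}v_3)\big).$$
Its second component vanishes on $T_\sigma\Sigma$ and is an isometry on $(T_\sigma\Sigma)^\perp$. Thus $L$ is block triangular with respect to this splitting, and $|\det L|=J(\sigma)$. On the other hand, the volume-preserving substitution $v=(z-q,z-p,z)$ turns $L$ into
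$$(p,q,z)\mapsto\big(p,q;\ N^{\top}z-(N_1^{\top}q,N_2^{\top}p,0)\big).$$
Hence $|\det L|=|\det N(\sigma)|$, proving the claim.

By (T) and the area formula,
$$\theta\,\mu\big(\Sigma\cap\Psi^{-1}(E)\big)\le\int_{\Sigma\cap\Psi^{-1}(E)}J\,d\mu=\int_E\#\big(\Sigma\cap\Psi^{-1}(w)\big)\,dw\le M\,|E|.$$
Lemma A now gives (1) with $C=\sqrt{M/\theta}$.

For optimality, choose unit vectors $\nu_i\in\mathbb R^3$ with determinant $\theta$, and use the coordinates $t_i=\nu_i\cdot x$. In these coordinates, both volume and area on the planes $t_i=\text{const}$ have density $\theta^{-1}$. With $I=(-\frac12,\frac12)$ and $\ell>M$, take
$$
\begin{aligned}
\Sigma_1&=\{0\}\times(-\ell-M,\ell+M)\times I,\\
\Sigma_2&=I\times\{1,\dots,M\}\times I,\\
\Sigma_3&=I\times(-\ell,\ell)\times\{0\}.
\end{aligned}
$$
These surfaces have the prescribed values of $M$ and $\theta$. For $f=g=1$ we have $f*g=M/\theta$ on $\Sigma_3$. The three areas are $2(\ell+M)/\theta$, $M/\theta$ and $2\ell/\theta$. Therefore
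$$\frac{\|f*g\|_{L^2(\Sigma_3)}^2}{\|f\|_2^2\,\|g\|_2^2}=\frac M\theta\cdot\frac{\ell}{\ell+M}\longrightarrow\frac M\theta\qquad(\ell\to\infty).\qquad∎$$

### Bounds for $M$

**Proposition 3.** *Assume (T).*

**(a)** *If $n=3$, (H) holds and $\operatorname{diam}\Sigma_3\le R$, then*
$$M\le\big(1+2\,(3bR^\beta/\theta)^{1/\beta}\big)^3.$$

**(b)** *Let $n=3$ and $\Sigma_i\subset S_i=\{x\in U_i:\Phi_i(x)=0\}$, where $U_i$ is open and convex and $\Phi_i\in C^1(U_i)$. Suppose that*
$$\det\big(\nabla\Phi_1(s_1),\nabla\Phi_2(s_2),\nabla\Phi_3(s_3)\big)>0\qquad\text{for all }s_i\in S_i.$$
*Then $M=1$.*

**(c)** *Let $n$ be arbitrary. If each $\Sigma_i$ is the graph of a $C^1$ map $\phi_i:V_i\to V_i^\perp$ with bounded derivative, where $V_i\subset\mathbb R^n$ is a subspace, then $M=1$.*

*Proof.* Since the $\Sigma_i$ are nonempty, $M\geq1$. The difference $u$ of two distinct points of $\Sigma_3\cap(p+\Sigma_2)\cap(q+\Sigma_1)$ is a nonzero *common chord*: for each $i$ there is $\sigma_i\in\Sigma_i$ with $\sigma_i+u\in\Sigma_i$.

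(a) By (3), (H) and (T), such a chord satisfies $\theta|u|\le3b|u|^{1+\beta}$. So the points being counted are $\delta$-separated, where $\delta=(\theta/(3b))^{1/\beta}$. The open balls of radius $\delta/2$ about them are disjoint and lie in a ball of radius $R+\delta/2$. Comparing volumes gives the bound.

(b) Suppose $u\ne0$ is a common chord. The function $h(t)=\Phi_i(\sigma_i+tu)$ on $[0,1]$ vanishes at both endpoints. If $h'(0)\neq0$, let $t_0$ be its first positive zero; then $h'(0)h'(t_0)\le0$. If $h'(0)=0$, put $t_0=0$. In either case, some convex combination $w_i$ of $\nabla\Phi_i(\sigma_i)$ and $\nabla\Phi_i(\sigma_i+t_0u)$ is orthogonal to $u$. By multilinearity, $\det(w_1,w_2,w_3)>0$. This forces $u=0$, a contradiction.

(c) We use Hadamard's global inverse function theorem [Ha]: a $C^1$ map $H:\mathbb R^n\to\mathbb R^n$ whose derivative is everywhere invertible, with $\sup\|(DH)^{-1}\|<\infty$, is a bijection.

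Let $P_i$ be the orthogonal projection onto $V_i$, and put $\Phi_i(x)=x-P_ix-\phi_i(P_ix)\in V_i^\perp\cong\mathbb R^{m_i}$. The kernel of $D\Phi_i(x)$ is the tangent space of $\Sigma_i$ at the point over $P_ix$. So $D\Phi_i(x)=B_iN_i^\top$ for a square matrix $B_i$, with $N_i$ evaluated at that point. Since $B_iB_i^\top=\mathrm{Id}+D\phi_iD\phi_i^\top$, we have $|\det B_i|\ge1$. It follows that
$$H(z)=\big(\Phi_1(z-q),\Phi_2(z-p),\Phi_3(z)\big)$$
satisfies $|\det DH|\ge\theta$. As $DH$ is bounded, so is $(DH)^{-1}$. Hence $H$ has exactly one zero, and its zero set is $\Sigma_3\cap(p+\Sigma_2)\cap(q+\Sigma_1)$. ∎

### Consequences

**The corollaries of [BHT].** Theorem 2 and part (a) give (1) with
$$C=\theta^{-1/2}\big(1+2\,(3bR^\beta/\theta)^{1/\beta}\big)^{3/2}.$$
This makes the constant in their Corollary 1.4 explicit. When $R^\beta b\le\theta$, it is at most $C_\beta\theta^{-1/2}$, which is their Corollary 1.6.

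Their Corollary 1.5 concerns the images of the surfaces of Theorem 1 under an invertible linear map. It asserts (1) with constant $C_\beta d^{-1/2}$, where $d$ is the infimum of $|\det N|$ for the images. This also follows, because an invertible linear map does not change $M$.

If the surfaces $\Sigma_i^*$ of [BHT] are the full zero sets of their defining functions, oriented by the gradients, then part (b) applies. The constant in their main theorem is then $\sqrt2$, for every $\beta$.

**Graphs in $\mathbb R^3$.** Suppose that (T) holds and each $\Sigma_i$ is a $C^1$ graph over an open convex set, in its own orthonormal coordinates. Then $\det N$ has constant sign by connectedness, so part (b) applies, after changing the sign of one defining function if necessary. Thus (1) holds with $C=\theta^{-1/2}$. This sharpens [KSc, Theorem 4.1] and removes its Hölder hypothesis.

**Graphs in $\mathbb R^n$.** By part (c), (1) holds with $C=\theta^{-1/2}$ for entire $C^1$ Lipschitz graphs satisfying (T), in every dimension. For such graphs this answers the second question in [KSt, §2.3].

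## References

[BB] J. Bennett, N. Bez, *Some nonlinear Brascamp–Lieb inequalities and applications to harmonic analysis*, J. Funct. Anal. 259 (2010), 2520–2556.

[BCW] J. Bennett, A. Carbery, J. Wright, *A non-linear generalisation of the Loomis–Whitney inequality and applications*, Math. Res. Lett. 12 (2005), 443–457.

[BH] I. Bejenaru, S. Herr, *Convolutions of singular measures and applications to the Zakharov system*, J. Funct. Anal. 261 (2011), 478–506; arXiv:1009.3250.

[BHT] I. Bejenaru, S. Herr, D. Tataru, *A convolution estimate for two-dimensional hypersurfaces*, Rev. Mat. Iberoam. 26 (2010), 707–728; arXiv:0809.5091.

[BI] J. Bennett, M. Iliopoulou, *A multilinear Fourier extension identity on $\mathbb R^n$*, Math. Res. Lett. 25 (2018), 1089–1108; arXiv:1701.06099.

[CHV] A. Carbery, T. S. Hänninen, S. I. Valdimarsson, *Multilinear duality and factorisation for Brascamp–Lieb-type inequalities with applications*, arXiv:1809.02449.

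[Ha] J. Hadamard, *Sur les transformations ponctuelles*, Bull. Soc. Math. France 34 (1906), 71–84.

[KSc] S. Kinoshita, R. Schippa, *Loomis–Whitney-type inequalities and low regularity well-posedness of the periodic Zakharov–Kuznetsov equation*, J. Funct. Anal. 280 (2021), 108904; arXiv:2003.02694.

[KSt] H. Koch, S. Steinerberger, *Convolution estimates for singular measures and some global nonlinear Brascamp–Lieb inequalities*, Proc. Roy. Soc. Edinburgh Sect. A 145 (2015), 1223–1237; arXiv:1404.4536.

[LW] L. H. Loomis, H. Whitney, *An inequality related to the isoperimetric inequality*, Bull. Amer. Math. Soc. 55 (1949), 961–962.

Theorem and section numbers in citations refer to the arXiv versions.
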